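# The Kunen inconsistency under cardinal correctness and weak covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamkins, Kirmayer and Perlmutter proved that there is no nontrivial elementary embedding between two eventually stationary correct inner models. We show that the domain need only be eventually cardinal correct. This also extends the theorem of Goldberg and Thei on embeddings into $V$. For domains satisfying a weak covering property, we allow a wider class of targets, including HOD. Finally, with no large cardinal hypothesis, we show that a nontrivial $j:\mathrm{HOD}\to\mathrm{HOD}$ forces HOD to miscompute the successor of every strong limit cardinal above the supremum of its critical sequence.

## 1. Introduction

As in [HKP], we work in Gödel–Bernays set theory with choice for sets. Embeddings are classes and need not be definable. An *inner model* is a transitive proper class model of ZFC. Notions without a superscript refer to $V$, and $\mathrm{NS}_\mu$ is the nonstationary ideal on $\mu$. An inner model $M$ is:

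- *eventually cardinal correct* if every sufficiently large $M$-cardinal is a cardinal;
- *eventually stationary correct* if every sufficiently large $M$-regular $\mu$ is regular and its $M$-stationary subsets are stationary;
- *eventually club amenable* if $\mathrm{NS}_\mu\cap M\in M$ for every sufficiently large regular $\mu$.

The second condition implies the other two. HOD always satisfies the third.

### Previous results

1. **Hamkins, Kirmayer and Perlmutter** [HKP, §3] proved that there is no nontrivial elementary $j:M\to N$ when $M$ and $N$ are both eventually stationary correct. This contains Kunen's theorem and its versions for set forcing.
2. **Woodin** (see [HKP, §4]) proved that there is no nontrivial $j:V\to\mathrm{HOD}$.
3. **Goldberg and Thei** [GT] proved that there is no nontrivial $j:M\to V$ when $M$ and $V$ have exactly the same cardinals. This is the case $N=V$ of Caicedo's question whether there is a nontrivial $j:M\to N$ with $M$, $N$ and $V$ having the same cardinals. Goldberg [G1, Theorem 6.6] excluded the case $M=V$ assuming a proper class of almost strongly compact cardinals.
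4. It is asked in [HKP, §7] whether there can be a nontrivial $j:\mathrm{HOD}\to\mathrm{HOD}$, and definable $j$ are excluded there. **Goldberg** [G2, Theorem 3.9] excluded all such $j$, assuming an $\omega_1$-strongly compact cardinal and Woodin's HOD hypothesis.

### New results

**Theorem A.** *If $M$ is eventually cardinal correct and $N$ is eventually stationary correct, then there is no nontrivial elementary embedding $j:M\to N$.*

This contains both (1) and (3). It assumes nothing about the stationary sets or the cofinalities of $M$, and no inclusion between $M$ and $N$. For example, it rules out embeddings from eventually cardinal correct inner models into $V$ in all set-forcing extensions of $V$.

**Theorem B.** *Suppose that $N$ is eventually club amenable and that $M$ satisfies:*

- **(W1)** *$(\lambda^+)^M=\lambda^+$ for every singular cardinal $\lambda$ in some closed unbounded class;*
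- **(W2)** *for some infinite regular $\sigma$, only boundedly many $M$-regular cardinals have cofinality $\sigma$ in $V$.*

*Then there is no nontrivial elementary embedding $j:M\to N$.*

Conditions (W1) and (W2) hold whenever all sufficiently large $M$-regular cardinals are regular. So Theorem B contains both (1) and (2).

**Theorem C.** *Let $j:\mathrm{HOD}\to\mathrm{HOD}$ be a nontrivial elementary embedding with critical point $\kappa$, and let $\kappa_\omega=\sup_n j^n(\kappa)$. Then*
$$(\lambda^+)^{\mathrm{HOD}}<\lambda^+\quad\text{for every strong limit cardinal }\lambda>\kappa_\omega .$$
*In particular, there is no such $j$ if HOD correctly computes the successors of arbitrarily large strong limit cardinals.*

The hypotheses of Goldberg's theorem in (4) imply that HOD correctly computes the successors of all sufficiently large singular cardinals [G2, §2]. So Theorem C contains that theorem, and it needs no large cardinal.

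In Theorems A and B, some hypothesis on each model is needed. Ultrapowers by measures have domain $V$, and Vickers and Welch [VW] obtained embeddings with target $V$ from a Ramsey hypothesis. We do not settle Caicedo's question in full, nor the consistency of $j:\mathrm{HOD}\to\mathrm{HOD}$.

**Sources of the methods.** We use Woodin's stationary partition argument and Solovay's method of recovering an embedding from stationary sets, both as in [HKP]. From [GT], which builds on [BM], we take the idea of playing the discontinuity of $j$ against the combinatorics of a singularized regular cardinal. Factoring through small ultrapowers also appears in [GT]. The main new step in Theorem A uses a stationary set of badly behaved points of a scale in $N$ to control cofinalities in such an ultrapower.

## 2. Tools

### Classical results

We use the following ZFC theorems. Here $<^*$ is eventual strict domination.

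- **Solovay** [J, Chapter 8]. A stationary subset of a regular uncountable $\mu$ can be partitioned into $\mu$ stationary sets.
- **Silver** [J, Lemma 8.14]. Let $\rho$ be singular of uncountable cofinality, with $\xi^{\operatorname{cf}\rho}<\rho$ for all $\xi<\rho$. If $\xi^{\operatorname{cf}\xi}=\xi^+$ for stationarily many cardinals $\xi<\rho$, then $\rho^{\operatorname{cf}\rho}=\rho^+$.
- **Shelah's scale theorem** [AM]. A singular cardinal $\lambda$ of cofinality $\omega$ carries a *scale*. This is a $<^*$-increasing cofinal sequence of length $\lambda^+$ in $\prod_n\lambda_n$, for some increasing sequence of regular cardinals $\lambda_n$ with supremum $\lambda$.
- **Shelah's pcf theorem** [AM]. Let $B$ be a nonempty set of regular cardinals with $|B|^+<\min B$. Then $\nu=\max\operatorname{pcf}B$ exists and is regular, and $\sup B\le\nu\le|\prod B|$. Moreover, $\prod B$ has an increasing cofinal $\nu$-sequence modulo the ideal $\{B'\subseteq B:\operatorname{pcf}B'\subseteq\nu\}$.
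- **Erdős–Hajnal** [K, §23]. For every infinite cardinal $\rho$ there is $F:[\rho]^\omega\to\rho$ that maps $[X]^\omega$ onto $\rho$ whenever $X\subseteq\rho$ has size $\rho$.

The next two lemmas are standard.

**Lemma 1.** *Let $\tau$ be an infinite cardinal and $\delta$ a regular cardinal with $\xi^\tau<\delta$ for all cardinals $\xi<\delta$. Let $f_\xi:\tau\to\mathrm{Ord}$ for $\xi<\delta$. There is an unbounded $I\subseteq\delta$ such that, for each $u<\tau$, the map $\xi\mapsto f_\xi(u)$ is constant or strictly increasing on $I$.*

*Proof.* For $\xi<\delta$ of cofinality $\tau^+$, let $g_\xi(u)$ be the least element of $\{f_\zeta(u):\zeta<\xi\}\cup\{\infty\}$ that is $\ge f_\xi(u)$. Witnesses $\zeta$ for all $u$ can be bounded below $\xi$. By Fodor's lemma and the arithmetic hypothesis, there is a stationary $I$ on which $g_\xi$ is a fixed function $g$ and $\{u:f_\xi(u)=g(u)\}$ is a fixed set.

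Let $u$ be outside this set and let $\zeta<\xi$ be in $I$. Then $f_\zeta(u)<g(u)=g_\xi(u)$, so $f_\zeta(u)<f_\xi(u)$. ∎

**Lemma 2.** *Let $P$ be an inner model and $\mu$ a regular uncountable cardinal. Suppose $S=\{\alpha<\mu:\operatorname{cf}^P\alpha=\tau\}$ is stationary. Then there is $g:S\to\mu$ in $P$ such that $g^{-1}\{\zeta\}$ is stationary for unboundedly many $\zeta<\mu$.*

*Proof.* In $P$, choose cofinal maps $c_\alpha:\tau\to\alpha$ for $\alpha\in S$. For some $u<\tau$, the map $g(\alpha)=c_\alpha(u)$ is unbounded on $S\cap C$ for every club $C$. Otherwise, intersecting $\tau$ clubs would give a club $C$ with $S\cap C$ bounded. Now apply Fodor's lemma to each of the stationary sets $\{\alpha\in S:g(\alpha)\ge\eta\}$. ∎

### Embeddings

Throughout, $k:P\to N$ and similar notation denotes an elementary embedding between inner models. If it is nontrivial, it has a critical point [HKP, §1].

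We say $k$ is *continuous* at a limit ordinal $\alpha$ if $k(\alpha)=\sup k[\alpha]$. Let $\tau=\operatorname{cf}^P\alpha$, and let $c:\tau+1\to\alpha+1$ in $P$ be increasing and continuous with $c(\tau)=\alpha$. Then
$$\sup k[\alpha]=k(c)(\sup k[\tau]).\tag{2.1}$$
So $k$ is continuous at $\alpha$ if and only if it is continuous at $\operatorname{cf}^P\alpha$.

**Lemma 3** (Woodin's argument). *Let $k:P\to N$ fix a regular uncountable $\mu$, and let $S\subseteq\mu$ be stationary in $P$. If every $N$-stationary subset of $k(S)$ meets $\operatorname{ran}k$, then $k{\restriction}\mu$ is the identity.*

*Proof.* In $P$, partition $S$ into stationary sets $\vec S=\langle S_\xi:\xi<\mu\rangle$. Given $\zeta<\mu$, choose $\alpha$ with $k(\alpha)\in k(\vec S)_\zeta$. Then $\alpha\in S_\xi$ for some $\xi$, and disjointness gives $\zeta=k(\xi)$. Hence $k[\mu]=\mu$. ∎

**Lemma 4.** *Let $k:P\to N$, and let $\sigma<\mu$ be infinite regular cardinals. Suppose that $\mu$ is a successor cardinal in $P$, that $k(\mu)=\mu$, and that $\mathrm{NS}_\mu\cap N\in N$. If $k$ is continuous at every $\alpha<\mu$ of cofinality $\sigma$, then $k{\restriction}\mu$ is the identity.*

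*Proof.* Fewer than $\mu$ many $P$-cofinalities occur below $\mu$. So there is $\tau$ of cofinality $\sigma$ such that $S=\{\alpha<\mu:\operatorname{cf}^P\alpha=\tau\}$ is stationary. Since $k(\tau)=\sup k[\tau]$, all members of $S\cup k(S)$ have cofinality $\sigma$. Thus $k$ fixes every member of $S\cup k(S)$ in the club $C=\{\alpha<\mu:k[\alpha]\subseteq\alpha\}$.

Take $g$ as in Lemma 2 and put
$$Z=\{\zeta<\mu:k(g)^{-1}\{\zeta\}\text{ is stationary}\}.$$
Then $Z\in N$, because $\mathrm{NS}_\mu\cap N\in N$. The set $Z$ is unbounded, because $C\cap g^{-1}\{\zeta\}\subseteq k(g)^{-1}\{k(\zeta)\}$. Also $Z\subseteq\operatorname{ran}k$: if $\alpha\in C\cap k(g)^{-1}\{\zeta\}$, then $k(\alpha)=\alpha$, so $\alpha\in S$ and $\zeta=k(g(\alpha))$.

Every $N$-stationary subset of $k(S)$ contains a limit point $\beta$ of $Z$. Let $\alpha=\{\xi:k(\xi)<\beta\}$. Then $\sup k[\alpha]=\beta$, so $\operatorname{cf}\alpha=\sigma$ and $k(\alpha)=\beta$. Lemma 3 now applies. ∎

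**Lemma 5.** *Let $\pi:P\to Q$. Let $\lambda$ be an infinite cardinal with $\pi[\lambda]\subseteq\lambda$ and $(\lambda^+)^P=\lambda^+$. Then $(\lambda^+)^Q=\lambda^+$, and for club many $\alpha<\lambda^+$,*
$$\operatorname{cf}^Q\alpha\le\sup\pi[\operatorname{cf}^P\alpha].$$

*Proof.* In $P$, choose $\vec w=\langle w_\beta:\lambda\le\beta<\lambda^+\rangle$, where $w_\beta$ well-orders $\lambda$ in type $\beta$. In $Q$, let $E(x)$ be the order type of $\pi(\vec w)_x\cap(\lambda\times\lambda)$. Since $\pi{\restriction}\lambda$ embeds $w_\beta$ into $\pi(w_\beta)\cap(\lambda\times\lambda)$, we have
$$\beta\le E(\pi(\beta))<(\lambda^+)^Q .$$
This proves the first assertion.

Let $\alpha\in(\lambda,\lambda^+)$ be a limit ordinal closed under $E\circ\pi$. Put $\delta=\operatorname{cf}^P\alpha$, and let $c:\delta\to[\lambda,\alpha)$ be a cofinal map in $P$. Then $\alpha\cap\{E(\pi(c)(x)):x<\sup\pi[\delta]\}$ belongs to $Q$ and is cofinal in $\alpha$. ∎

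### Factoring an embedding

Let $j:M\to N$ have critical point $\kappa$. A *closure cardinal* is a strong limit cardinal $\varepsilon>\kappa$ with $j[\varepsilon]\subseteq\varepsilon$. The closure cardinals form a closed unbounded class. For such an $\varepsilon$, let
$$Y_\varepsilon=\{j(f)(a): f\in M\text{ is a function on some }\eta<\varepsilon,\ a<j(\eta)\}.$$
By pairing of ordinals and choice in $M$, we have $Y_\varepsilon\prec N$. Also $\varepsilon\cup\operatorname{ran}j\subseteq Y_\varepsilon$.

Let $k:P\to N$ invert the transitive collapse of $Y_\varepsilon$, and put $i=k^{-1}\circ j$. We call $j=k\circ i$ the *factorization at $\varepsilon$*. The map $k{\restriction}\varepsilon$ is the identity, and each element of $P$ has the form $i(f)(a)$ with $f$ and $a$ as above. We record three consequences.

- **(F1)** $|i(\alpha)|\le|\alpha|^\varepsilon\cdot\varepsilon$ for every ordinal $\alpha$.
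- **(F2)** $i$ is continuous at every $\alpha$ of cofinality at least $\varepsilon$, since functions from $\eta<\varepsilon$ into $\alpha$ are bounded.
- **(F3)** Every closure cardinal is closed under $i$ and $k$, since $i(\alpha)$ and $k(\alpha)$ are both at most $j(\alpha)$.

**Lemma 6.** *In this factorization, let $\delta\ge\varepsilon$ be $P$-regular. There is an $M$-regular $\delta'\ge\varepsilon$ with $\operatorname{cf}\delta'=\operatorname{cf}\delta$ such that either*

*(a) $\delta=i(\delta')$, or*

*(b) $\delta'\le(\xi^\eta)^M$ for some $M$-cardinals $\xi<\delta'$ and $\eta<\varepsilon$.*

*Proof.* Write $\delta=i(g)(a)$, where the domain of $g$ is an infinite $M$-cardinal $\eta<\varepsilon$. Since $i[\varepsilon]\subseteq\varepsilon\le\delta$, we may assume that $A=\operatorname{ran}g$ consists of $M$-regular cardinals above $(\eta^+)^M$. Let
$$U=\{B\in\mathcal P(A)\cap M:\delta\in i(B)\}.$$
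Choose $B\in U$ with $\delta'=(\max\operatorname{pcf}B)^M$ least. No member of $U$ is bounded below $\varepsilon$, so $\delta'\ge\varepsilon$.

In $M$, let $\langle h_\xi:\xi<\delta'\rangle$ be the sequence in $\prod B$ given by the pcf theorem. By minimality of $\delta'$, the ideal in that theorem is disjoint from $U$. So $\langle i(h_\xi)(\delta):\xi<\delta'\rangle$ is a strictly increasing sequence in $\delta$.

This sequence is cofinal in $\delta$. Indeed, let $x=i(f)(b)<\delta$, where $f:\eta'\to\mathrm{Ord}$ is in $M$ and $\eta'<\varepsilon$. Define $h\in(\prod B)^M$ by $h(\nu)=\sup(\nu\cap\operatorname{ran}f)$ for $\nu>\eta'$, and $h(\nu)=0$ otherwise. Then $x\le i(h)(\delta)\le i(h_\xi)(\delta)$ for some $\xi$. Hence $\operatorname{cf}\delta=\operatorname{cf}\delta'$.

If (a) fails, then $B\setminus\{\delta'\}\in U$, so by minimality we may take $B\subseteq\delta'$. In $M$ we then have $\sup B<\delta'\le(\sup B)^\eta$, which gives (b). ∎

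## 3. Proof of Theorem B

Suppose $j:M\to N$ is nontrivial. Let $C$ witness (W1) and let $\sigma$ witness (W2). Choose a closure cardinal $\varepsilon$ above all $M$-regular cardinals of cofinality $\sigma$, and so large that $\mathrm{NS}_\mu\cap N\in N$ for all regular $\mu\ge\varepsilon$. Factor $j=k\circ i$ at $\varepsilon$, with intermediate model $P$.

By Lemma 6, every ordinal of cofinality $\sigma$ has $P$-cofinality below $\varepsilon$. So $k$ is continuous at all these ordinals.

Let $\lambda\in C$ be a closure cardinal above $\varepsilon$ of cofinality $\sigma$. By (F3) and continuity, $k(\lambda)=\lambda$. By (W1) and Lemma 5 applied to $i$, we have $(\lambda^+)^P=\lambda^+$. Hence
$$\lambda^+\le k(\lambda^+)=(\lambda^+)^N\le\lambda^+ .$$
By Lemma 4, $k{\restriction}\lambda^+$ is the identity. Since $\lambda$ can be arbitrarily large, $j$ and $i$ agree on the ordinals.

By (F2), $j$ is therefore continuous at every ordinal of cofinality $\varepsilon^+$. Choose a closure cardinal $\lambda\in C$ of cofinality $\varepsilon^+$. It is singular, and $j(\lambda)=\lambda$. As above, (W1) gives $j(\lambda^+)=\lambda^+$. Lemma 4 now shows that $j{\restriction}\lambda^+$ is the identity, although its critical point is below $\lambda$. ∎

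## 4. Thin points and flat points

This section takes place in ZFC. Let $\vec f=\langle f_\beta:\beta<\mu\rangle$ be a $<^*$-increasing sequence of functions from $\omega$ to the ordinals, and let $\alpha\le\mu$ be a limit ordinal. We use variants of Shelah's bad and good points that pass easily between models.

- A set $R$ of ordinals *separates* $\beta$ from $\beta'>\beta$ if $R\cap[f_\beta(n),f_{\beta'}(n))\ne\emptyset$ for infinitely many $n$. This persists if we enlarge $R$, decrease $\beta$, or increase $\beta'$.
- $R$ is *active at $\alpha$* if it separates every $\beta<\alpha$ from some $\beta'\in(\beta,\alpha)$.
- $\alpha$ is *thin* if $\operatorname{cf}\alpha>\omega$ and some $R$ with $|R|<\operatorname{cf}\alpha$ is active at $\alpha$.
- $\alpha$ is *flat* if there are $n_0<\omega$ and ordinal-valued functions $\langle h_\xi:\xi<\delta\rangle$ on $\omega$ with the following properties. For each $n\ge n_0$, the map $\xi\mapsto h_\xi(n)$ is nondecreasing. Each $h_\xi$ is $<^*$ some $f_\beta$ with $\beta<\alpha$, and each such $f_\beta$ is $<^*$ some $h_\xi$.

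Activity is absolute, and flatness is upward absolute. For $A\subseteq\mu$, write $R(A)=\bigcup_{\beta\in A}\operatorname{ran}f_\beta$.

**Lemma 7.**

*(a) If $\alpha$ is thin and $A\subseteq\alpha$ is cofinal, then $R(A\cap\eta)$ is active at $\alpha$ for some $\eta<\alpha$.*

*(b) If an inner model $W$ contains $\vec f$ and $\operatorname{cf}^W\alpha=\operatorname{cf}\alpha$, then $\alpha$ is thin in $W$ if and only if it is thin.*

*(c) No flat point is thin.*

*(d) If $\vec f$ is a scale at $\lambda$ and $\nu<\lambda$ is regular and uncountable, then the flat points of cofinality $\nu$ are stationary in $\lambda^+$.*

*Proof.* (a) Let $R$ witness thinness. For each $(r,n)\in R\times\omega$, choose if possible $\beta(r,n)\in A$ minimizing $f_{\beta(r,n)}(n)$ subject to $f_{\beta(r,n)}(n)\ge r$. These choices all lie below some $\eta<\alpha$.

Given $\beta<\alpha$, choose $\beta'\in A$ such that $R$ separates $\beta$ from $\beta'$. For infinitely many $n$ there is $r\in R$ with
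$$f_\beta(n)\le r\le f_{\beta(r,n)}(n)\le f_{\beta'}(n)<f_{\beta'+1}(n).$$
So $R(A\cap\eta)$ separates $\beta$ from $\beta'+1$.

(b) The upward direction is immediate. For the downward direction, apply (a) to a cofinal $A\in W$ of order type $\operatorname{cf}\alpha$.

(c) Let $n_0$ and $\langle h_\xi:\xi<\delta\rangle$ witness flatness. Sending $\xi$ to the least $\beta$ with $h_\xi<^*f_\beta$ gives a nondecreasing cofinal map from $\delta$ to $\alpha$. So $\operatorname{cf}\delta=\operatorname{cf}\alpha$.

Suppose $|R|+\omega<\operatorname{cf}\alpha$. Then there is $\xi^*<\delta$ such that for all $r\in R$ and $n\ge n_0$, if $h_\xi(n)>r$ for some $\xi$, then $h_{\xi^*}(n)>r$. So $R$ misses $[h_{\xi^*}(n),h_\xi(n))$ for all $\xi$ and all $n\ge n_0$. Choose $\beta<\alpha$ with $h_{\xi^*}<^*f_\beta$. Then $R$ does not separate $\beta$ from any $\beta'<\alpha$.

(d) Let the scale lie in $\prod_n\lambda_n$, fix $n_0$ with $\lambda_{n_0}>\nu$, and let $C\subseteq\lambda^+$ be club. Recursively choose increasing $\alpha_\xi\in C$ and functions $h_\xi\in\prod_n\lambda_n$ for $\xi<\nu$. Arrange that for $n\ge n_0$, the value $h_\xi(n)$ exceeds $f_{\alpha_\xi}(n)$ and all earlier $h_\zeta(n)$. Arrange also that $h_\xi<^*f_{\alpha_{\xi+1}}$. Then $\sup_\xi\alpha_\xi\in C$ is flat and has cofinality $\nu$. ∎

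## 5. Proof of Theorem A

Suppose $j:M\to N$ is nontrivial. Fix a closure cardinal $\theta$ above the thresholds in both correctness hypotheses. Then $M$, $N$ and $V$ have the same cardinals $\ge\theta$. Moreover, $\operatorname{cf}^N\alpha=\operatorname{cf}\alpha$ whenever either side is at least $\theta$.

### Step 1. No cardinal $\rho\ge\theta$ is fixed by $j$.

If $j(\rho)=\rho$, then $j$ fixes $\rho^+$ and $\rho^{++}$. Every $\alpha<\rho^{++}$ of cofinality $\rho^+$ has $M$-cofinality $\rho^+$, so $j$ is continuous at $\alpha$. By Lemma 4, $j{\restriction}\rho^{++}$ is the identity, a contradiction.

It follows that for each cardinal $\rho\ge\theta$, the cardinal $j(\rho^+)=j(\rho)^+$ is regular and greater than $\rho^+$. Writing $\gamma_\rho=\sup j[\rho^+]$, we obtain
$$\gamma_\rho<j(\rho^+),\qquad \operatorname{cf}^N\gamma_\rho=\operatorname{cf}\gamma_\rho=\rho^+.\tag{5.1}$$

### Step 2. In $M$, $\xi^\eta\le\xi^+\cdot\theta^\eta$ for all infinite cardinals $\xi$ and $\eta$.

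This is an analogue of Solovay's theorem that the singular cardinal hypothesis holds above a strongly compact cardinal. We first show that $M$ satisfies:

$(*)$ If $\rho>\theta$ is a cardinal of cofinality $\omega$ and $\zeta^\omega<\rho$ for all $\zeta<\rho$, then $\rho^\omega=\rho^+$.

Suppose $\rho$ is a counterexample, and work in $M$. Write each $\alpha<\rho^+$ as $\bigcup_nD_n(\alpha)$ with $|D_n(\alpha)|<\rho$. Recursively choose $x_\beta\in[\rho]^\omega$ for $\beta<\rho^+$ such that
$$x_\beta\not\subseteq\bigcup\{x_{\beta'}:\beta'\in D_n(\alpha)\cap\beta\}\quad\text{for all }n<\omega\text{ and }\alpha<\rho^+.\tag{5.2}$$
Each of these unions has size below $\rho$, and so has fewer than $\rho$ countable subsets. Thus at most $\rho^+<\rho^\omega$ candidates are excluded at each stage.

Return to $V$. By (5.1), for some $n$ the set
$$A=\{\beta<\rho^+:j(\beta)\in j(D)_n(\gamma_\rho)\}$$
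has size $\rho^+$. We have $j(x_\beta)=j[x_\beta]$ for every $\beta$. So the image of (5.2) under $j$, taken at $\alpha=\gamma_\rho$, shows that $x_\beta\not\subseteq\bigcup_{\beta'\in A\cap\beta}x_{\beta'}$ for all $\beta\in A$. Choosing a new element of each such $x_\beta$ injects $A$ into $\rho$. This contradiction proves $(*)$.

Now work in $M$ and prove the inequality by induction on $\xi$. It is clear if $\xi\le\theta^\eta$, so assume $\xi>\theta^\eta$.

If $\operatorname{cf}\xi>\eta$, then $\xi^\eta=\xi\cdot\sup_{\zeta<\xi}\zeta^\eta=\xi$.

Otherwise $\xi$ is singular, and by induction $\zeta^\eta<\xi$ for all $\zeta<\xi$. Hence $\xi^\eta=\xi^{\operatorname{cf}\xi}$. If $\operatorname{cf}\xi=\omega$, this equals $\xi^+$ by $(*)$. If $\operatorname{cf}\xi>\omega$, it equals $\xi^+$ by Silver's theorem, since by induction $\zeta^\omega=\zeta^+$ for every cardinal $\zeta\in(\theta^\eta,\xi)$ of cofinality $\omega$.

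### Step 3. In $N$, every scale at a cardinal $\lambda\ge j(j(\theta))$ of cofinality $\omega$ has stationarily many thin points of cofinality above $j(\theta)$.

In $M$, let $\rho\ge j(\theta)$ be a cardinal of cofinality $\omega$, let $\vec f$ be a scale at $\rho$, and let $C\subseteq\rho^+$ be club. By (5.1), $\gamma_\rho\in j(C)$.

Each $j(f_\beta)$ takes its values in $j[\rho]$. So, for the sequence $j(\vec f)$, the set $j[\rho]$ separates $j(\beta)$ from $j(\beta+1)$. It is therefore active at $\gamma_\rho$, and it has size $\rho<\operatorname{cf}\gamma_\rho$. Thus $\gamma_\rho$ is thin. By Lemma 7(b) it is thin in $N$, where its cofinality is $\rho^+>j(\theta)$.

By elementarity, $M$ satisfies that $C$ contains a thin point of cofinality above $\theta$. This holds for all such $\rho$, $\vec f$ and $C$. Applying $j$ to this statement proves Step 3.

### Step 4. A closure cardinal that is singular in $M$.

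Choose a limit $\lambda>j(j(\theta))$ of closure cardinals with $\operatorname{cf}^N\lambda=\omega$. To find one, take a limit $\lambda'>j(j(\theta))$ of closure cardinals with cofinality $\theta^+$. Its $N$-cofinality is also $\theta^+$. By stationary correctness at $\theta^+$, the ordinals of $N$-cofinality $\omega$ are stationary in $\lambda'$, so one of them is as required.

Put $\mu=\lambda^+$. We claim that $\lambda$ is singular in $M$. Fix in $N$ a scale $\vec f$ at $\lambda$.

First, no set $R\in V$ of size below $\lambda$ is active at $\mu$. If it were, it would be active at club many $\alpha<\mu$. Take a regular $\nu$ with $|R|+\theta<\nu<\lambda$. By Lemma 7(d) in $N$ and stationary correctness, one such $\alpha$ is flat and has cofinality $\nu$. This contradicts Lemma 7(c). So for each $R$ of size below $\lambda$ there is a least $s(R)<\mu$ that $R$ does not separate from any larger ordinal below $\mu$.

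Suppose $\lambda$ is regular in $M$. In $M$, choose surjections $b_\eta:\lambda\to\eta$ for $0<\eta<\mu$. Club many $\alpha<\mu$ satisfy
$$s(R(b_\eta[\xi]))<\alpha\quad\text{for all }0<\eta<\alpha\text{ and }\xi<\lambda.\tag{5.3}$$
By Step 3, stationary correctness and Lemma 7(b), some such $\alpha$ is thin.

Since $\operatorname{cf}\alpha>\omega=\operatorname{cf}\lambda$, we have $\operatorname{cf}^M\alpha\ne\lambda$, and so $\operatorname{cf}^M\alpha<\lambda$. Let $A\in M$ be cofinal in $\alpha$ with order type below $\lambda$. By Lemma 7(a), $R(A\cap\eta)$ is active at $\alpha$ for some $\eta<\alpha$. As $\lambda$ is regular in $M$, there is $\xi<\lambda$ with $A\cap\eta\subseteq b_\eta[\xi]$. Then $R(b_\eta[\xi])$ is active at $\alpha$, contrary to (5.3). This proves the claim.

### Step 5. A factor of $j$ fixes almost all thin points of some cofinality.

Choose a closure cardinal $\varepsilon_0$ with $\operatorname{cf}^M\lambda<\varepsilon_0<\lambda$. Since $\lambda=\sup j[\lambda]$, formula (2.1) gives $\lambda\in Y_{\varepsilon_0}$. So $Y_{\varepsilon_0}$ contains a sequence $\vec g$ that is a scale at $\lambda$ in $N$. By Step 3, there is a regular $\nu\in(\theta,\lambda)$ such that
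$$T=\{\alpha<\mu:N\models\text{“}\operatorname{cf}\alpha=\nu\text{ and }\alpha\text{ is thin for }\vec g\text{”}\}$$
is stationary in $N$.

Choose a closure cardinal $\varepsilon$ with $\max(\varepsilon_0,\nu)<\varepsilon<\lambda$. Factor $j=k\circ i$ at $\varepsilon$, with intermediate model $P$. Since $\lambda\in\operatorname{ran}k$ and $k[\lambda]\subseteq\lambda$, we have $k(\lambda)=\lambda$. Lemma 5 applied to $i$ gives $(\lambda^+)^P=\mu$, so $k(\mu)=\mu$. Both $\vec g$ and $T$ belong to $Y_\varepsilon$. Write $\vec g=k(\vec h)$ and $T=k(S)$. Then $S$ is stationary in $P$.

**Claim.** *If $\alpha\in T$ and $k[\alpha]\subseteq\alpha$, then $k(\alpha)=\alpha$.*

*Proof.* It suffices to show that $\delta=\operatorname{cf}^P\alpha$ is below $\varepsilon$. Suppose not, and take $\delta'$ from Lemma 6. Then
$$\operatorname{cf}\delta'=\operatorname{cf}\alpha=\nu<\varepsilon\le\delta'.$$
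All successor cardinals of $M$ above $\theta$ are regular, so $\delta'$ is a limit cardinal of $M$. For $\eta<\varepsilon$ we have $(\theta^\eta)^M<\varepsilon$, because $\varepsilon$ is a strong limit. By Step 2,
$$(\xi^\eta)^M<\delta'\quad\text{for all $M$-cardinals }\xi<\delta'\text{ and }\eta<\varepsilon.$$
So Lemma 6(b) fails, and $\delta=i(\delta')$. By elementarity, $P$ satisfies $\xi^\omega<\delta$ for all $\xi<\delta$.

Apply Lemma 1 in $P$ along a cofinal subset of $\alpha$ of order type $\delta$. We get a cofinal $A\subseteq\alpha$ such that $\beta\mapsto h_\beta(n)$ is nondecreasing on $A$ for every $n$. Now $k[A]$ is a cofinal subset of $\alpha$, and $g_{k(\beta)}(n)=k(h_\beta(n))$. Hence $\langle g_{k(\beta)}:\beta\in A\rangle$ witnesses in $V$ that $\alpha$ is flat for $\vec g$. But $\alpha$ is thin in $V$ by Lemma 7(b). This contradicts Lemma 7(c) and proves the Claim.

### Step 6. The contradiction.

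Every $N$-stationary subset of $T$ is stationary, so it meets the club of ordinals closed under $k$. By the Claim, it meets $\operatorname{ran}k$. By Lemma 3, $k{\restriction}\mu$ is the identity. Together with (F3), this gives $j{\restriction}\lambda=i{\restriction}\lambda$.

By (F1) and (F2), $i$ fixes $(2^\varepsilon)^+$, which is below $\lambda$. So $j$ fixes this cardinal, contrary to Step 1. ∎

## 6. Proof of Theorem C

Write $H=\mathrm{HOD}$. Suppose that $\lambda>\kappa_\omega$ is a strong limit cardinal and that $\mu=\lambda^+=(\lambda^+)^H$. We will show that $j{\restriction}\kappa_\omega\in H$, and then finish with Kunen's argument.

### Step 1. A factor of $j$ that is continuous on a stationary set.

Choose $\sigma\in\{\omega,\omega_1\}$ different from $\operatorname{cf}\lambda$. Every ordinal below $\mu$ of cofinality $\sigma$ has $H$-cofinality below $\lambda$. So for some $\delta_0<\lambda$, the set $\{\alpha<\mu:\operatorname{cf}^H\alpha=\delta_0\}$ is stationary. Fix a cardinal $\tau$ with $\max(\delta_0,\kappa_\omega)<\tau<\lambda$.

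For $a<j(\tau)$, let
$$D_a=\{X\in\mathcal P(\tau)\cap H:a\in j(X)\}.$$
Let $i_a:H\to P_a$ be the ultrapower by $D_a$, formed using functions in $H$. The map $k_a([f])=j(f)(a)$ embeds $P_a$ elementarily into $H$, so we take $P_a$ to be transitive. Since $\lambda$ is a strong limit, $i_a[\lambda]\subseteq\lambda$. By Lemma 5, $(\lambda^+)^{P_a}=\mu$.

Call a pair $(a,\delta)$ *admissible* if $k_a(\delta)<j(\tau)$ and $\{\alpha<\mu:\operatorname{cf}^{P_a}\alpha=\delta\}$ is stationary. The pair $(0,\delta_0)$ is admissible, as $P_0=H$ and $k_0=j$. Choose an admissible pair $(a,\delta)$ with $k_a(\delta)$ least.

We claim that $k_a$ is continuous at $\delta$. Otherwise $b=\sup k_a[\delta]<k_a(\delta)$. Let $p:\tau^2\to\tau$ be a bijection in $H$, and put $a'=j(p)(a,b)$. Then $\operatorname{ran}k_a\cup\{b\}\subseteq\operatorname{ran}k_{a'}$. Put
$$\pi=k_{a'}^{-1}\circ k_a:P_a\to P_{a'},\qquad \bar b=k_{a'}^{-1}(b).$$
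We have $\pi[\lambda]\subseteq\lambda$, because $\pi(\xi)\le\pi(i_a(\xi))=i_{a'}(\xi)$. Also $\sup\pi[\delta]\le\bar b<\lambda$. By Lemma 5, stationarily many $\alpha<\mu$ have $P_{a'}$-cofinality at most $\bar b$. So $(a',\delta')$ is admissible for some $\delta'\le\bar b$. But $k_{a'}(\delta')\le b<k_a(\delta)$, contradicting minimality.

From now on we drop the subscript $a$. The set $S=\{\alpha<\mu:\operatorname{cf}^P\alpha=\delta\}$ is stationary, and $k$ is continuous at each of its members.

### Step 2. A large part of $k$ is ordinal definable from $D$.

By Lemma 2, choose $g:S\to\mu$ in $P$ such that
$$Z=\{\zeta<\mu:g^{-1}\{\zeta\}\text{ is stationary}\}$$
has size $\mu$. Let $\gamma=\sup k[\mu]$. The map $\alpha\mapsto\sup k[\alpha]$ is a continuous, nondecreasing, cofinal map from $\mu$ to $\gamma$, and it agrees with $k$ on $S$. Any two continuous, nondecreasing, cofinal maps from $\mu$ to $\gamma$ agree on a club. So for $\zeta\in Z$, the value $k(\zeta)$ is the unique $y$ with this property:

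> For every continuous, nondecreasing, cofinal $\psi:\mu\to\gamma$, there are stationarily many $\alpha\in g^{-1}\{\zeta\}$ such that $\psi(\alpha)\in\operatorname{dom}k(g)$ and $k(g)(\psi(\alpha))=y$.

Here $k(g)\in H$. Also $g$ is ordinal definable from $D$, since it is represented in the ultrapower by a function in $H$. Hence $k{\restriction}Z$ is ordinal definable from $D$, and so is
$$W=\{(f,k([f])): f\in({}^\tau\mu)^H,\ [f]\in Z\}.$$
The set $W$ has $\mu$ distinct second coordinates, and
$$j(f)(a)=y\quad\text{for all }(f,y)\in W.\tag{6.1}$$

### Step 3. Removing the parameter.

We use the counting idea behind Vopěnka's theorem. Let $B=({}^\tau\mu)^H\times\gamma$, which belongs to $H$. Write $W=\{w\in B:\Phi(w,D)\}$, where $\Phi$ has only ordinal parameters. For $w\in B$, let
$$E_w=\{D'\subseteq\mathcal P(\tau):\Phi(w,D')\}.$$
There are at most $2^{2^{2^\tau}}<\lambda$ possibilities for $E_w$. So for some $w_0\in W$, the set
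$$W'=\{w\in B:E_w=E_{w_0}\}$$
has $\mu$ distinct second coordinates. Since $D\in E_{w_0}$, we have $W'\subseteq W$. Since $w_0\in H$, the set $W'$ is ordinal definable, and hence $W'\in H$.

### Step 4. Recovering $j{\restriction}\kappa_\omega$ in $H$.

Let $\chi=((2^\tau)^+)^H$, so that $\kappa_\omega<\chi<\lambda$. In $H$, choose a sequence $\langle(f_\xi,y_\xi):\xi<\chi\rangle$ from $W'$ with the $y_\xi$ distinct. By Lemma 1 in $H$, we may assume that for each $u<\tau$ the map $\xi\mapsto f_\xi(u)$ is constant or strictly increasing.

Write $\vec f=\langle f_\xi:\xi<\chi\rangle$, and define
$$G(\xi)=j(\vec f)_\xi(a)\quad\text{for }\xi<j(\chi).$$
Then $G\in H$, and by elementarity $G$ is constant or strictly increasing. By (6.1), $G(j(\xi))=y_\xi$ for all $\xi<\chi$, so $G$ is not constant. Therefore $j(\xi)=G^{-1}(y_\xi)$ for all $\xi<\chi$. This shows that $j{\restriction}\chi\in H$.

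### Step 5. Kunen's argument.

The critical sequence of $j$ now belongs to $H$, so $j(\kappa_\omega)=\kappa_\omega$. Let $F$ be an Erdős–Hajnal function for $\kappa_\omega$ in $H$. Then $j(F)$ is also one in $H$.

The set $j[\kappa_\omega]$ belongs to $H$ and has size $\kappa_\omega$ there. So $H$ contains a set $s\subseteq j[\kappa_\omega]$, countable in $H$, with $j(F)(s)=\kappa$. The set $t=j^{-1}[s]$ also belongs to $H$ and is countable there, so $j(t)=j[t]=s$. Hence $\kappa=j(F(t))$. This is impossible, because the critical point is not in the range of $j$. ∎

## References

[AM] U. Abraham and M. Magidor, *Cardinal arithmetic*, in Handbook of Set Theory, Springer, 2010.

[BM] J. Bagaria and M. Magidor, *On $\omega_1$-strongly compact cardinals*, J. Symbolic Logic 79 (2014).

[G1] G. Goldberg, *Some combinatorial properties of Ultimate L and V*, arXiv:2007.04812.

[G2] G. Goldberg, *Strongly compact cardinals and ordinal definability*, arXiv:2107.00513.

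[GT] G. Goldberg and S. Thei, *No cardinal correct inner model elementarily embeds into the universe*, arXiv:2411.01046.

[HKP] J. D. Hamkins, G. Kirmayer and N. L. Perlmutter, *Generalizations of the Kunen inconsistency*, Ann. Pure Appl. Logic 163 (2012); arXiv:1106.1951.

[J] T. Jech, *Set Theory*, third edition, Springer, 2003.

[K] A. Kanamori, *The Higher Infinite*, second edition, Springer, 2003.

[VW] J. Vickers and P. D. Welch, *On elementary embeddings from an inner model to the universe*, J. Symbolic Logic 66 (2001).
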